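# The fixed point iteration of quantum signal processing for targets of small uniform norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fixed point iteration of Dong, Lin, Ni and Wang computes phase factors for a polynomial $f$ of degree $d$. It is known to converge when the Chebyshev coefficients of $f$ are small in $\ell^1$, and experiments have suggested that smallness of $\|f\|_\infty$ might suffice. We show that the correct condition for a rate independent of the degree is $\|f\|_\infty\lesssim1/\log d$. If $\|f\|_\infty\le 1/(5+5\log d)$, every step halves the uniform error. The $\ell^1$ theory gives a ball of radius of order $d^{-1/2}$ only. Conversely, for every $K$ there are targets of size $O_K(1/\log d)$ for which each of the first $K$ iterates is worse than the starting point. We also construct targets of size $O(1/\sqrt{\log d})$ whose maximal solution is an unstable fixed point for every step size.

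## 1. Introduction

Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Let $d\ge1$, and let $\varphi_0,\dots,\varphi_d$ be real numbers with $\varphi_j=\varphi_{d-j}$. Symmetric quantum signal processing attaches to these *phase factors* the unitary matrix
$$
U(x)=e^{i\varphi_0Z}e^{i\theta X}e^{i\varphi_1Z}\cdots e^{i\theta X}e^{i\varphi_dZ},\qquad x=\cos\theta .
$$
The function $\operatorname{Im}U_{11}$ belongs to the space $\mathcal P_d$ of real polynomials of degree at most $d$ with the parity of $d$. Quantum algorithms require the inverse operation: given a *target* $f\in\mathcal P_d$, find phase factors with $\operatorname{Im}U_{11}=f$ (see [7, 10, 11]).

We encode the phase factors by $p=\sum_j\varphi_jT_{|2j-d|}$, where $T_n$ is the Chebyshev polynomial. This is a linear bijection onto $\mathcal P_d$. Put $Q(p)=\operatorname{Im}U_{11}$. In these coordinates the fixed point iteration of [5] is
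$$
p_0=0,\qquad p_{t+1}=p_t+f-Q(p_t). \tag{1.1}
$$

**Proposition 1.1** (Dong–Lin–Ni–Wang [5]). *If the $\ell^1$ norm of the Chebyshev coefficients of $f$ is at most an absolute constant, approximately $0.861$, then (1.1) converges geometrically at a rate independent of $d$.*

The natural constraint on a target is a bound on $\|f\|_\infty=\max_{[-1,1]}|f|$. The largest uniform ball covered by Proposition 1.1 has radius of order $d^{-1/2}$, as Rudin–Shapiro polynomials show. However, the experiments in [5] show fast convergence far beyond this range, and that paper leaves open how far the hypothesis can be relaxed. Our goal is to answer this question in terms of $\|f\|_\infty$. We first recall the necessary background.

### 1.1. Nonlinear Fourier series

Let $\psi=(\psi_n)$ be a finitely supported real sequence indexed by $\mathbb Z$ or $\mathbb Z+\frac12$. We write $z^n=e^{in\xi}$ and $g^*(z)=g(1/z)$, and we identify $\psi$ with $\sum\psi_nz^n$. The *pair* $(a,b)$ of $\psi$ is defined by
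$$
G=\prod_n\begin{pmatrix}\cos\psi_n&z^n\sin\psi_n\\-z^{-n}\sin\psi_n&\cos\psi_n\end{pmatrix}
=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix}, \tag{1.2}
$$
where $n$ increases from left to right. We have $aa^*+bb^*=1$, and $a^*$ is a polynomial in $z$ with $a^*(0)=\prod\cos\psi_n$. Translating $\psi$ by $M$ gives the pair $(a,z^Mb)$. Reflecting $\psi$ replaces $G$ by $ZG^{\mathsf T}Z$, and gives the pair $(a,b^*)$. In particular, $b=b^*$ if $\psi$ is even.

The relation with $Q$ is due to Alexis, Mnatsakanyan and Thiele [3]. Take $\psi_{j-d/2}=\varphi_j$ and $\xi=2\theta$. Conjugation by the Hadamard matrix exchanges $X$ and $Z$. It turns $U$ into a matrix of $SU(2)$ with upper right entry $ib$. Hence
$$
p(\cos\theta)=\sum\psi_nz^n,\qquad Q(p)(\cos\theta)=b(z).
$$
From now on we identify $p$ with the even sequence $\psi$, and $Q(p)$ with $b$. The norm $\|\cdot\|_q$ is taken with respect to $d\xi/2\pi$ on $[0,2\pi]$, so that $\|p\|_2^2=\sum\varphi_j^2$.

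Suppose that an even sequence with pair $(a,b)$ is extended on the right by a block with pair $(a',b')$, and on the left by the mirror image of that block. Multiplying three matrices, we find the new pair
$$
\tilde a=a'^2a-2a'b'^*b-(b'^*)^2a^*,\qquad
\tilde b=(1-2b'b'^*)\,b+a'b'a+(a'b'a)^*. \tag{1.3}
$$

### 1.2. Maximal solutions

We use the following theorem ([14], see also [3]). For a finitely supported complex sequence $F$, form the ordered product of the matrices
$$
(1+|F_n|^2)^{-1/2}\begin{pmatrix}1&F_nz^n\\-\overline{F_n}z^{-n}&1\end{pmatrix}.
$$
Its first row defines a bijection onto the pairs of Laurent polynomials $(a,b)$ with $|a|^2+|b|^2=1$ on the circle and $0<a(\infty)<\infty$. The support of $F$ and the set of frequencies of $b$ have the same convex hull.

Now let $f\in\mathcal P_d$ and $\|f\|_\infty<1$. By the Fejér–Riesz theorem and the above bijection with $F_n=\tan\psi_n$, there is a unique $\psi$ such that $b=f$, $|\psi_n|<\pi/2$, and $a^*$ has no zeros in $|z|\le1$. It is real and even by uniqueness. Following [15], we call it the *maximal solution* and denote it by $p_f$.

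### 1.3. Summary of issues

There are two questions. The first is to find, as a function of $d$, the size of the largest uniform ball of targets on which (1.1) converges at a rate independent of $d$. The second is whether a small bound on $\|f\|_\infty$, independent of $d$, at least makes $p_f$ an attracting fixed point, possibly after damping the iteration. We determine the order of magnitude in the first question and answer the second in the negative.

### 1.4. Organization of the paper

Section 2 states three theorems, which are proved in Sections 3, 4 and 5. Section 6 describes their limits.

### 1.5. Earlier works

To our knowledge, Proposition 1.1 is the best previous convergence theorem for (1.1). Wang, Dong and Lin [15] proved that the least squares cost is strongly convex near the starting point when $\|f\|_\infty=O(1/d)$. Newton's method was proposed in [6]. The direct algorithms of [1, 13] compute $p_f$ whenever $\|f\|_\infty<1$, but they give no information on (1.1). Alexis, Mnatsakanyan and Oganesyan [2] study quantitative $\ell^1$ estimates for the inverse transform and the failure of general Lipschitz bounds.

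Several tools below are borrowed. The majorant method was used in $\ell^1$ in [5]. Removing a constraint $n<n'$ at a logarithmic cost is the classical treatment of triangular truncation (compare [8]), and the multilinear terms of the transform are known not to be uniformly bounded [12]. The use of distant blocks is familiar in scattering theory; see [4] for recent counterexamples in nonlinear Fourier analysis. Lemma 5.2 is a variant of Szegő's trace formula for band Toeplitz matrices. The null set argument in Section 5.4 is standard (compare [9]).

## 2. Main Results

Put $\Lambda=1+\log d$.

**Theorem 2.1.** *Let $f\in\mathcal P_d$ and $\|f\|_\infty\le1/(5\Lambda)$.*

1. *The iteration (1.1) converges to $p_f$, and for all $t\ge 0$,*
$$
\|f-Q(p_t)\|_\infty\le2^{-t}\|f\|_\infty,\qquad \|p_t-p_f\|_\infty\le2^{1-t}\|f\|_\infty .
$$
2. *If $g$ satisfies the same hypotheses as $f$, then $\|p_f-p_g\|_2\le2\|f-g\|_2$.*
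3. *If $\|f\|_\infty\le1/(9\Lambda)$, then $p_f$ lies in the ball $\|p\|_\infty\le1/(8\Lambda)$. On this ball, the Hessian of $\frac12\|Q(p)-f\|_2^2$ with respect to $\|\cdot\|_2$ has spectrum in $[\frac25,\frac85]$.*

Thus the radii $d^{-1/2}$ of [5] and $d^{-1}$ of [15] are both replaced by $1/\log d$. The logarithm in (1) is necessary, even if any fixed number of steps is allowed for halving the error.

**Theorem 2.2.** *For every $K\ge1$ there is a constant $C_K$ with the following property. For every sufficiently large even $d$ there is $f\in\mathcal P_d$ with $0<\|f\|_\infty\le C_K/\log d$ such that*
$$
\|f-Q(p_t)\|_\infty\ge\tfrac32\|f\|_\infty\qquad(1\le t\le K).
$$

These targets are truncated Chebyshev series of step functions. Let $\varepsilon(d,K)$ be the supremum of all $\varepsilon$ such that, for every $f\in\mathcal P_d$ with $\|f\|_\infty\le\varepsilon$, some $t\le K$ satisfies $\|f-Q(p_t)\|_\infty\le\frac12\|f\|_\infty$. The two theorems give
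$$
\frac1{5(1+\log d)}\le\varepsilon(d,K)\le\frac{C_K}{\log d}
$$
for large even $d$. This settles the first question of Section 1.3. The next theorem settles the second.

**Theorem 2.3.** *For every sufficiently large even $d$ there is $f\in\mathcal P_d$ with $\|f\|_\infty\le13/\sqrt{\log d}$ such that the derivative $DQ(p_f)$ has an eigenvalue with negative real part. For every step size $\omega>0$, the set of starting points in $\mathcal P_d$ from which the iteration*
$$
p\mapsto p+\omega\,(f-Q(p))
$$
*converges to $p_f$ has Lebesgue measure zero.*

## 3. Proof of Theorem 2.1

### 3.1. A majorant for $Q$

In this section all sequences are supported in $\{-d/2,\dots,d/2\}$. We say that an $m$-linear map $P$ has *Hölder bound* $c$ if
$$
\|P(u_1,\dots,u_m)\|_q\le c\prod_j\|u_j\|_{q_j}
$$
whenever $1\le q,q_j\le\infty$ and $1/q=\sum1/q_j$. Hölder bounds multiply under compositions and pointwise products. A series $\sum P_m(\psi,\dots,\psi)$ is *majorized* by $\sum c_mr^m$ if each $P_m$ has Hölder bound $c_m$.

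**Lemma 3.1.** *The map*
$$
S_m(u_1,\dots,u_m)=\sum_{n_1<\dots<n_m}u_{1,n_1}\cdots u_{m,n_m}\,z^{n_1-n_2+n_3-\cdots}
$$
*has Hölder bound $\Lambda^{m-1}$.*

*Proof.* Put $D(\xi)=\sum_{k=1}^de^{-ik\xi}$. Since $|D(\xi)|\le\min(d,\pi/|\xi|)$ on $[-\pi,\pi]$, we have $\|D\|_1\le\Lambda$. For indices $n,n'$ in our range,
$$
\mathbf 1_{n<n'}=\int_0^{2\pi}D(\xi)e^{i(n'-n)\xi}\,\frac{d\xi}{2\pi}.
$$
Apply this to each of the $m-1$ constraints. Regarding the $u_j$ as functions of $\xi$ and setting $\xi_0=\xi_m=0$, we get
$$
S_m(\xi)=\int\prod_{j=1}^{m}u_j\bigl((-1)^{j-1}\xi+\xi_{j-1}-\xi_j\bigr)\prod_{j=1}^{m-1}D(\xi_j)\frac{d\xi_j}{2\pi}.
$$
The inequalities of Minkowski and Hölder give the assertion. ∎

**Lemma 3.2.** *Let $h(u)=\sin u/\cos2u$, and suppose that $u=\Lambda\|p\|_\infty<\pi/4$. Then, for $v\in\mathcal P_d$ and $q\in\{2,\infty\}$,*
$$
\|Q(p)-p\|_\infty\le\frac{h(u)-u}{\Lambda},\qquad
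\|DQ(p)v-v\|_q\le(h'(u)-1)\|v\|_q,
$$
$$
\|D^2Q(p)(v,v)\|_1\le\Lambda h''(u)\|v\|_2^2 .
$$

*Proof.* Expanding (1.2), with $F_n=\tan\psi_n$, gives
$$
Q(\psi)=\Bigl(\prod_n\cos\psi_n\Bigr)\sum_{k\ge0}(-1)^kS_{2k+1}(F,\dots,F).
$$
For $m\ge2$, the coefficientwise product of $u_1,\dots,u_m$ is their convolution on the circle. Its uniform norm is at most $\prod\|u_j\|_{q_j}$, because $1/q_1+1/q_2\le1$. Hence this product has Hölder bound $1$. So does its value $\sum_nu_{1,n}\cdots u_{m,n}$ at $\xi=0$, regarded as a constant function.

It follows that $F$ is majorized by $\tan r$, and $\sum_n\log\cos\psi_n$ by $-\log\cos r$. Thus $\prod\cos\psi_n$ is majorized by $\sec r$. By Lemma 3.1, $Q$ is majorized by
$$
\sec r\sum_{k\ge0}\Lambda^{2k}\tan^{2k+1}r.
$$
Since $\Lambda\ge1$, no Taylor coefficient decreases if we replace $\tan r$ by $\Lambda^{-1}\tan\Lambda r$ and $\sec r$ by $\sec\Lambda r$. This gives the majorant $\Lambda^{-1}h(\Lambda r)$, which converges for $\Lambda r<\pi/4$. The linear term of $Q$ is the identity, and the three estimates follow term by term. ∎

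### 3.2. Completion of the proof

Direct evaluation gives
$$
h(\tfrac14)<0.282,\quad h'(\tfrac14)<1.42,\quad h(\tfrac18)<0.129,\quad h'(\tfrac18)<1.1,\quad h''(\tfrac18)<1.51 .
$$
Put $\Gamma(p)=p+f-Q(p)$. By Lemma 3.2, $\Gamma$ maps the ball $\Lambda\|p\|_\infty\le\frac14$ into itself, since $0.2+0.032<0.25$. On this ball its Lipschitz constant is at most $\frac12$ for both $\|\cdot\|_\infty$ and $\|\cdot\|_2$. Hence $p_t$ converges to a point $p_*$ with $Q(p_*)=f$. The estimates in (1) follow from $f-Q(p_t)=p_{t+1}-p_t$.

Along the segment from $0$ to $p_*$ we have $\|b\|_\infty\le h(\frac14)<1$, so $a^*$ never vanishes on the circle. By the argument principle it acquires no zeros in the disc. Also $|\psi_n|\le\frac14$. Therefore $p_*=p_f$, which proves (1). The $L^2$ Lipschitz bound gives $\|p_f-p_g\|_2\le\|f-g\|_2+\frac12\|p_f-p_g\|_2$, which proves (2).

Under the hypothesis of (3), $\Gamma$ preserves the ball $\Lambda\|p\|_\infty\le\frac18$, so this ball contains $p_f$. The Hessian in the direction $v$ is
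$$
\|DQ(p)v\|_2^2+\langle Q(p)-f,\,D^2Q(p)(v,v)\rangle .
$$
For $\|v\|_2=1$, the first term lies in $[0.81,1.21]$. The second has modulus at most $(0.129+\frac19)\cdot1.51<0.37$. This proves (3). ∎

## 4. Proof of Theorem 2.2

Let $d=2N$ and $L=\log N$. Denote by $\|\cdot\|_A$ the $\ell^1$ norm of the Fourier coefficients. The $n$-th factor of (1.2) is $\exp(\psi_nE_n)$, where $E_n=\left(\begin{smallmatrix}0&z^n\\-z^{-n}&0\end{smallmatrix}\right)$. The matrix $E_n$ has norm $1$ for the maximal row sum of $A$-norms. Hence, in the $A$-norm, $G$ and each of its derivatives with respect to $\psi$ are bounded by $e^{\|\psi\|_A}$, uniformly in $N$.

### 4.1. The transform on a logarithmic scale

Put $s_0=0$ and $s_n=(\log n)/L$ for $1\le n\le N$. For $\eta\in\mathbb R$ and $w\in C^1([0,1],\mathbb C)$, let $\Pi_N(\eta,w)$ be the real even sequence
$$
\psi_0=\eta,\qquad \psi_{\pm n}=\mu_ni^{-n}+\overline{\mu_n}\,i^{n},\qquad \mu_n=\frac{w(s_n)}{nL}\quad(1\le n\le N).
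$$
Its $A$-norm is bounded in $N$. Let $(\alpha,\beta)$ be the solution on $[0,1]$ of
$$
\alpha'=-2\overline w\beta,\qquad\beta'=2\operatorname{Re}(w\alpha),\qquad\alpha(0)=\cos\eta,\quad\beta(0)=\sin\eta. \tag{4.1}
$$

**Lemma 4.1.** *For fixed $\eta$ and $w$, the function $b=Q(\Pi_N(\eta,w))$ satisfies*
$$
b(i)=\beta(1)+O(1/L),\qquad\|b-\Pi_N(\sin\eta,\alpha w)\|_A=O(1/L).
$$

*Proof.* Let $(a_n,b_n)$ be the pair of the restriction of $\psi$ to $[-n,n]$. These pairs are bounded in the $A$-norm. By (1.3), we have in that norm
$$
\begin{aligned}
a_n-a_{n-1}&=-2\psi_nz^{-n}b_{n-1}+O(\psi_n^2),\\
b_n-b_{n-1}&=\psi_n(z^na_{n-1}+z^{-n}a_{n-1}^*)+O(\psi_n^2).
\end{aligned} \tag{4.2}
$$
Here $\sum_{n\ge1}\psi_n^2=O(L^{-2})$, and the norms of the increments have a bounded sum. Since $w$ is $C^1$,
$$
\text{the total variation of }(\mu_n\mathbf 1_{m<n\le N})_n\text{ is }O\bigl(1/((m+1)L)\bigr). \tag{4.3}
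$$

First take $z=i$. We have $\psi_ni^n=\mu_n+(-1)^n\overline{\mu_n}$. When (4.2) is summed, the alternating terms contribute $O(1/L)$, by (4.3) and summation by parts. Thus
$$
\begin{aligned}
a_n(i)&=\cos\eta-2\sum_{k=1}^n\overline{\mu_k}\,b_{k-1}(i)+O(1/L),\\
b_n(i)&=\sin\eta+2\operatorname{Re}\sum_{k=1}^n\mu_ka_{k-1}(i)+O(1/L).
\end{aligned}
$$
The values $(\alpha(s_n),\beta(s_n))$ satisfy the same relations, because $s_k-s_{k-1}=1/(kL)+O(1/(k^2L))$. The discrete Gronwall inequality gives, uniformly in $n$,
$$
(a_n(i),b_n(i))=(\alpha(s_n),\beta(s_n))+O(1/L). \tag{4.4}
$$
This proves the first assertion.

Next put $u_m=\sum_{m<n\le N}\mu_ni^{-n}z^n$. By (4.3),
$$
\|z^ju_m-i^ju_m\|_A=O(1/L)\qquad(|j|\le2m).
$$
The increment $\Delta_m=a_m-a_{m-1}$ has its frequencies in $[-2m,0]$, and $a_0$ is constant. Therefore
$$
\sum_{n=1}^N\mu_ni^{-n}z^n\bigl(a_{n-1}-a_{n-1}(i)\bigr)=\sum_{m=1}^{N-1}\bigl(\Delta_m-\Delta_m(i)\bigr)u_m
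$$
has $A$-norm $O(L^{-1}\sum\|\Delta_m\|_A)=O(1/L)$. Together with (4.4), this gives
$$
\sum_{n=1}^N\mu_ni^{-n}z^na_{n-1}=\sum_{n=1}^N\alpha(s_n)\mu_ni^{-n}z^n+O(1/L)
$$
in the $A$-norm. Since $a_{n-1}$ has real coefficients, conjugating all coefficients gives the corresponding formula for $\overline{\mu_n}\,i^n$. Inserting both formulas into the sum of the second line of (4.2), we obtain the second assertion. ∎

### 4.2. The limiting iteration

Fix $\lambda>0$ and consider the targets
$$
f=\Pi_N(\eta,i\lambda)=\eta+\frac{4\lambda}{L}\sum_{n=1}^N\frac{\sin(n\pi/2)}{n}\,T_{2n}(x).
$$
At $z=i$ the value of $f$ is $\eta$. The classical bound $|\sum_{n\le N}n^{-1}\sin n\xi|\le2$ gives
$$
\|f\|_\infty\le|\eta|+8\lambda/L. \tag{4.5}
$$

Define $(\eta_0,w_0)=(0,0)$ and
$$
\eta_{t+1}=\eta_t+\eta-\sin\eta_t,\qquad w_{t+1}=w_t+i\lambda-\alpha_tw_t, \tag{4.6}
$$
where $(\alpha_t,\beta_t)$ solves (4.1) for $(\eta_t,w_t)$. The map $Q$ is Lipschitz on bounded sets in the $A$-norm, uniformly in $N$. So Lemma 4.1 and induction give $\|p_t-\Pi_N(\eta_t,w_t)\|_A=O(1/L)$ for fixed $t$, $\eta$ and $\lambda$. Let $\rho_{N,t}(\eta)$ be the value of $f-Q(p_t)$ at $z=i$. Then
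$$
\rho_{N,t}(\eta)=\eta-\beta_t(1)+O(1/L). \tag{4.7}
$$

**Lemma 4.2.** *Let $Y_t$ be the function with Laplace transform $\zeta^{-1}(1+\zeta^2)^{-t}$. For fixed $t\ge1$ and $\lambda$, the second derivative $\rho_{N,t}''$ is bounded on $[-1,1]$ uniformly in $N$, and*
$$
\rho_{N,t}(0)=O(1/L),\qquad\lim_{N\to\infty}\rho_{N,t}'(0)=Y_t(2\lambda).
$$

*Proof.* The bound on $\rho_{N,t}''$ follows from the chain rule and the bounds at the beginning of this section. For $\eta=0$ and $t\ge1$, induction gives $\eta_t=0$, $w_t=i\lambda$, $\alpha_t=1$ and $\beta_t=0$. So $\rho_{N,t}(0)=O(1/L)$ by (4.7).

Pointwise convergence and bounded second derivatives imply convergence of the first derivatives. Let a dot denote $\partial/\partial\eta$ at $\eta=0$, and put $r_t=1-\dot\beta_t$. It remains to compute $r_t(1)$.

Let $Vg(s)=\int_0^sg$ and $P_t=\dot\eta_t+2\operatorname{Re}V\dot w_t$. Differentiating (4.1), we find for $t\ge1$ that
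$$
\dot\alpha_t=2i\lambda V\dot\beta_t,\qquad \dot\beta_t=P_t-4\lambda^2V^2\dot\beta_t .
$$
The second equation also holds for $t=0$, where both sides vanish. Since $\beta_t=\sin\eta_t+2\operatorname{Re}V(\alpha_tw_t)$, formula (4.6) gives $P_{t+1}=P_t+r_t$. Hence
$$
r_0=1,\qquad r_{t+1}=\bigl(I-(I+4\lambda^2V^2)^{-1}\bigr)r_t .
$$
The operator on the right is convolution with $2\lambda\sin2\lambda s$, whose Laplace transform is $4\lambda^2/(\zeta^2+4\lambda^2)$. Therefore $r_t(s)=Y_t(2\lambda s)$. ∎

### 4.3. Completion of the proof

We have $Y_1(\kappa)=1-\cos\kappa$. For $t\ge2$, the residues at $0$ and $\pm i$ give
$$
Y_t(\kappa)=\frac{(\kappa/2)^{t-1}}{(t-1)!}\cos\Bigl(\kappa-\frac{(t+1)\pi}2\Bigr)+O(\kappa^{t-2})\qquad(\kappa\to\infty).
$$
Choose $2\lambda\equiv3\pi/4\pmod{2\pi}$ so large that $|Y_t(2\lambda)|>1.7$ for $1\le t\le K$.

Now take $\eta=B/L$ with a constant $B>0$. By Lemma 4.2 and Taylor's formula,
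$$
L\,|\rho_{N,t}(\eta)|\ge1.7B-C-o(1)\qquad(1\le t\le K)
$$
as $N\to\infty$, where $C$ depends only on $K$ and $\lambda$. Fix $B$ with $1.7B-C>\frac32(B+8\lambda)$. The theorem then follows from (4.5). ∎

## 5. Proof of Theorem 2.3

We place a central block, whose entry $a$ takes a negative value, between two weak distant blocks. The outer blocks allow us to detect this value in traces of powers of the Jacobian. Throughout, $N=\lfloor d^{1/8}\rfloor$ is large and $\varepsilon^2=20/\log N$.

### 5.1. The central block

**Lemma 5.1.** *There is a maximal solution supported in $[-N,N]$ whose pair $(a_c,b_c)$ satisfies $\|b_c\|_\infty\le\varepsilon$ and $a_c(z_0)=-c$, for some $|z_0|=1$ and some $c\in[0.9,1]$.*

*Proof.* Let $v(\xi)$ be the Fejér mean of order $N$ of the indicator function of $[-\pi/2,\pi/2]$. Take the maximal solution with $b_c=\varepsilon v$. We have $0\le v\le1$ and $|v'|\le N$. For $0<s\le\pi/2$,
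$$
v(\tfrac\pi2-s)=1+O(1/(Ns)),\qquad v(\tfrac\pi2+s)=O(1/(Ns)).
$$
On the circle $a_c^*=e^{g+i\tilde g}$, where $g=\frac12\log(1-\varepsilon^2v^2)$ and $\tilde g$ is its conjugate function. Splitting the integral at $1/N$ and $\pi/2$, we get
$$
\tilde g(\tfrac\pi2)=\frac1{2\pi}\int_0^\pi\bigl(g(\tfrac\pi2-s)-g(\tfrac\pi2+s)\bigr)\cot\frac s2\,ds
=\frac{\log(1-\varepsilon^2)}{2\pi}\log N+O(\varepsilon^2).
$$
This tends to $-10/\pi<-\pi$. Since $g$ is even, $\tilde g(0)=0$. Hence $\tilde g=-\pi$ at some point, and there $a_c=-\sqrt{1-b_c^2}$. ∎

### 5.2. The Jacobian and its traces

Let $m\ge1$, $M>N$ and $0\le\nu\le N^{-2}$. Define $\delta\in[0,\pi/4)$ by $\sin\delta\cos\delta=\sqrt\nu$. Add to the central block the four phases $\psi_{\pm M}=\psi_{\pm(M+m)}=\delta$. The right outer block has the pair $(a_o,z^Mb_o)$, where
$$
a_o=\cos^2\delta-z^{-m}\sin^2\delta,\qquad b_o=\sqrt\nu\,(1+z^m).
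$$
Put $y=b_ob_o^*=\nu(2+z^m+z^{-m})$. By (1.3), the pair $(a,b)$ of the whole sequence $\psi$ satisfies
$$
b=(1-2y)b_c+z^Ma_ob_oa_c+(z^Ma_ob_oa_c)^*. \tag{5.1}
$$
It also satisfies $|a-a_o^2a_c|\le6/N<|a_o^2a_c|$ on the circle. Since $a_o^*$ and $a_c^*$ have no zeros in the closed disc, Rouché's theorem shows the same for $a^*$. Thus
$$
\psi\text{ is the maximal solution for }b,\qquad\|b\|_\infty\le\varepsilon+4/N\le13/\sqrt{\log d}. \tag{5.2}
$$

The map $Q$ preserves the space of even sequences supported in $[-M-m,M+m]$. Let $J_M$ be the matrix of $DQ(\psi)$ on this space, in the basis $e_0=1$, $e_n=z^n+z^{-n}$.

The matrix $\partial G/\partial\psi_n$ is unitary on the circle, so the Fourier coefficients of its entries are bounded by $1$. It is a product of at most five matrices with monomial entries and one matrix with frequencies in $[-2N,2N]$. So each entry has at most $32(4N+1)$ nonzero coefficients. Estimating the column sums of $J_M$, we find that
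$$
\text{every eigenvalue of }J_M\text{ has modulus at most }R:=320N. \tag{5.3}
$$

Define
$$
\sigma=(1-2y)a_c,\qquad\tau=2a_ob_ob_c,\qquad S=\begin{pmatrix}\sigma&-\tau\\-\tau^*&\sigma^*\end{pmatrix}.
$$

**Lemma 5.2.** *Let $k\ge 1$, $r=2N+m$, $H=2r(k+1)$ and $M\ge10H$. For every polynomial $q$ of degree at most $k$,*
$$
\operatorname{tr}q(J_{M+2})-\operatorname{tr}q(J_M)=\int_0^{2\pi}\operatorname{tr}q(S)\,\frac{d\xi}{2\pi}.
$$

*Proof.* Formula (5.1), with $y=b_ob_o^*$, holds for any even inner sequence supported in $(-M,M)$ and any outer block supported in $[M,M+m]$. We obtain the columns of $J_M$ by differentiating it.

Let $N<n<M$. By (1.3), the derivative of the inner pair in the direction $e_n$ is $(-2z^{-n}b_c,\ z^na_c+z^{-n}a_c^*)$. Hence
$$
J_Me_n=g_n+g_n^*,\qquad g_n=\sigma z^n-\tau z^{M-n}. \tag{5.4}
$$
For $0\le n\le N$ and for $M\le n\le M+m$, we get instead
$$
J_Me_n=u+z^Mv+z^{-M}v^*. \tag{5.5}
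$$
Here the Laurent polynomials $u,v$ depend only on $n$ in the first range, and only on $n-M$ in the second. All of $\sigma,\tau,u,v$ have frequencies in $[-r,r]$.

Put $\ell(n)=\min(n,M-n)$. By (5.4) and (5.5), the entry $(J_M)_{n',n}$ vanishes unless $|\ell(n')-\ell(n)|\le2r$. For $0\le j\le k$, the diagonal entry $(J_M^j)_{n,n}$ is therefore a sum over closed paths on which $\ell$ stays within $2rk$ of $\ell(n)$. We distinguish two cases.

Suppose first that $\ell(n)\le H$. The paths stay in $\{\ell\le2H\}$. Label an index $n'$ of this set by $n'$ if it is near $0$, and by $n'-M$ if it is near $M$. Each corresponding column has the form (5.5), where $u,v$ depend only on the side and the label, and have frequencies of modulus at most $2H+r$. Since $M\ge10H$, the matrix entries between these labels do not depend on $M$. Hence the total contribution of the first case to $\operatorname{tr}J_M^j$ is independent of $M$.

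Suppose next that $H<n<M-H$. The paths stay in $\{\ell>2r\}$, where (5.4) applies and the reflected term has only negative frequencies. Thus $J_M$ acts there as
$$
g\mapsto\sigma g-\tau z^Mg^*.
$$
This map multiplies the vector $(g,z^Mg^*)^{\mathsf T}$ by $S$. Let $(\sigma_j,-\tau_j)$ be the first row of $S^j$, and let hats denote Fourier coefficients. Then
$$
(J_M^j)_{n,n}=\hat\sigma_j(0)-\hat\tau_j(2n-M).
$$
The frequencies of $\tau_j$ lie in $[-rk,rk]$. So the second case contributes
$$
(M-2H-1)\,\hat\sigma_j(0)-\sum_{l\equiv M\ (\mathrm{mod}\ 2)}\hat\tau_j(l).
$$
Replacing $M$ by $M+2$ increases this by $2\hat\sigma_j(0)$, which is the mean of $\operatorname{tr}S^j=\sigma_j+\sigma_j^*$. ∎

### 5.3. An eigenvalue in the left half-plane

From $a_ca_c^*=1-b_c^2$ and $a_oa_o^*=1-y$ we obtain
$$
\operatorname{tr}S=(1-2y)(a_c+a_c^*),\qquad\det S=(1-2y)^2-b_c^2 .
$$
Put $\gamma=R^{-2}$ and $q(\zeta)=(1-\gamma\zeta)^k$. By Newton's identities, $\operatorname{tr}q(S)=P(z,y)$, where $P$ is a polynomial of degree at most $k$ in $y$. Its coefficients are even Laurent polynomials with frequencies in $[-2Nk,2Nk]$, and they do not depend on $m$ or $\nu$. Put $W(z)=\partial_yP(z,0)$.

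At $z_0$ the eigenvalues of $S$ are $-(1-2y)c\pm2\sqrt{y(1-y)(1-c^2)}$. Therefore
$$
\begin{aligned}
W(z_0)&=4c\,q'(-c)+4(1-c^2)\,q''(-c)\\
&=4k\gamma(1+\gamma c)^{k-2}\bigl[(k-1)\gamma(1-c^2)-c(1+\gamma c)\bigr].
\end{aligned}
$$
For $k=NR^2$ and $k=2NR^2-1$, the bracket takes values of the form $A-A'$ and $2A-A'$, with $A'\ge0.9$. One of them has modulus at least $0.3$. Fix that value of $k$. Then $k=O(N^3)$, $k\gamma\ge N$, and
$$
|W(z_0)|\ge(1+0.9\gamma)^{k-2}. \tag{5.6}
$$

Consider all sequences of Section 5.2 with
$$
1\le m\le2Nk+1,\qquad0\le\nu\le N^{-2},\qquad M\in\{10H,\,10H+2\},
$$
where $H$ is as in Lemma 5.2. Since $M+m=O(N^7)$, they all belong to $\mathcal P_d$.

Suppose that none of the matrices $J_M$ has an eigenvalue with negative real part. By (5.3), every eigenvalue $\zeta$ then satisfies
$$
|1-\gamma\zeta|^2\le1+\gamma^2R^2=1+\gamma.
$$
Put
$$
I_m(\nu)=\int_0^{2\pi}P\bigl(z,\nu(2+z^m+z^{-m})\bigr)\frac{d\xi}{2\pi}.
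$$
This is a polynomial in $\nu$ of degree at most $k$. By Lemma 5.2, it is bounded by $N^8(1+\gamma)^{k/2}$ on $[0,N^{-2}]$. Markov's inequality for the derivative of a polynomial gives
$$
|2\hat W(0)+2\hat W(m)|=|I_m'(0)|\le2k^2N^{10}(1+\gamma)^{k/2}.
$$
The choice $m=2Nk+1$ bounds $\hat W(0)$. The other choices then bound all remaining coefficients of $W$. Consequently
$$
|W(z_0)|\le N^{O(1)}(1+\gamma)^{k/2}.
$$
Since $\log(1+0.9\gamma)-\frac12\log(1+\gamma)\ge0.3\gamma$, comparison with (5.6) gives $e^{0.3N}\le N^{O(1)}$. This is false for large $N$.

Thus some $J_M$ has an eigenvalue with negative real part. It is also an eigenvalue of $DQ(\psi)$ on $\mathcal P_d$, because $J_M$ is the restriction to an invariant subspace. By (5.2), the target $f=Q(\psi)$ satisfies the first assertion of Theorem 2.3.

### 5.4. The basin of the maximal solution

Let $\Gamma(p)=p+\omega(f-Q(p))$. Then $D\Gamma(p_f)$ has an eigenvalue of modulus greater than $1$. Split $\mathcal P_d=E^u\oplus E^c$ according to the eigenvalues of modulus $>1$ and $\le1$. Choose norms in which $D\Gamma(p_f)$ expands $E^u$ by a factor at least $\mu$ and has norm at most $\mu'$ on $E^c$, where $\mu>\mu'>1$.

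On a small closed ball about $p_f$, the map $\Gamma$ differs from its linearization by a map with small Lipschitz constant. Suppose that the difference $(u,v)$ of two points of this ball satisfies $|u|>|v|$. Then the difference of their images does too, and $|u|$ grows by a fixed factor greater than $1$. So the two orbits cannot both remain in the ball. Hence the closed set $\Omega$ of points whose orbits remain in the ball meets each translate of $E^u$ at most once. By Fubini's theorem, $\Omega$ is null.

Adding $\pi$ to $\psi_0$ changes the sign of $G$. Hence $DQ=-I$ at the constant polynomial $\pi$, and $D\Gamma=(1+\omega)I$ there. The real analytic function $\det D\Gamma$ therefore vanishes only on a null set, so preimages of null sets under $\Gamma$ are null. Every point whose orbit converges to $p_f$ lies in the null set $\bigcup_{t\ge0}\Gamma^{-t}(\Omega)$. ∎

## 6. Comments on the scope of Theorems 2.2 and 2.3

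Theorem 2.2 concerns the exact orbit of $p_0=0$ and the uniform norm of the error. It rules out a rate independent of the degree. It does not assert that this orbit diverges.

Theorem 2.3 rules out convergence to $p_f$ from almost every starting point. We have not shown that the single point $p_0=0$ avoids the exceptional null set, and we have not excluded convergence to a solution that is not maximal. Both theorems are proved for even degrees only.

For large even $d$, the radius of the largest uniform ball on which $p_f$ is always attracting lies between constant multiples of $1/\log d$ and $1/\sqrt{\log d}$. Its exact order remains open.

Finally, Theorem 2.1 shows that a counterexample of norm $\varepsilon$ must have degree at least $\exp(1/(5\varepsilon)-1)$. This is consistent with the good behavior of the iteration in experiments with small targets.
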